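\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\BBB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}

\DeclareMathOperator{\ad}{ad}
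\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Lie}{L}

\begin{document}

\title[Lie rings of rational unipotent amalgams]{Lie rings of rational unipotent amalgams\\ and common denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Caprace and Marquis: over the rationals and in $2$-spherical type, the Lie ring of a KMS group, and that of the positive unipotent subgroup of a minimal Kac--Moody group, are both isomorphic to the positive part of the Kac--Moody algebra. The proof consists in clearing denominators twice. It treats the two groups at once, and needs no prior construction of a scalar multiplication on their Lie rings.
\end{abstract}

\maketitle

\begin{flushright}
\begin{minipage}[t]{0.55\linewidth}\itshape\small
Ajoutez quelquefois, et souvent effacez.

\vspace{2mm}

\hfill\upshape \textemdash N. Boileau, \emph{L'Art po\'etique}, 1674.
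\end{minipage}
\end{flushright}

\section{Introduction}

\subsection{Lie rings of amalgams}

The \textbf{Lie ring} of a group $G$ is the direct sum $\Lie(G)$ of the successive quotients of its lower central series $(\gamma_n(G))_{n\geq 1}$, with the bracket induced by commutators. By the work of Magnus \cite{Mag35} and Witt \cite{Wit37}, the Lie ring of a free group is free. For free amalgamated products, Leoni, Mart\'inez-P\'erez and Weigel \cite{LMW26}, extending a theorem of Lichtman on free products, have recently computed $\QQ\otimes\Lie(G)$ under a strictness condition on the amalgamated subgroup. To determine $\Lie(G)$ itself, one must also control its torsion. This note is concerned with a family of higher-dimensional amalgams for which this can be done in a few lines.

\subsection{KMS groups over the rationals}

Let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix (GCM) which is \textbf{$2$-spherical}, meaning that $a_{ij}a_{ji}\leq 3$ whenever $i\neq j$. Each pair of indices then determines a rank $2$ Chevalley group over $\QQ$, with maximal unipotent subgroup $U_{ij}$. Gluing the groups $U_{ij}$ along the simple root groups $U_i=x_i(\QQ)$ produces the \emph{Kac--Moody--Steinberg} (KMS) \emph{group} $\UU_A(\QQ)$; the name goes back to Ershov and Jaikin-Zapirain \cite[\S7]{EJ10}. This group maps to the positive unipotent subgroup $\U^+_A(\QQ)$ of the minimal Kac--Moody group. The latter maps in turn to the pro-unipotent group $\U^{ma+}_A(\QQ)$ attached to the positive part $\n^+_{A,\QQ}$ of the Kac--Moody algebra (see \S\ref{section:prelim} for the definitions).

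Our purpose is to give a simpler proof of the main theorem of Caprace and Marquis \cite[Theorem~C]{CM26}.

\begin{thmintro}[Caprace--Marquis]\label{thmintro:main}
For every $2$-spherical GCM $A$, the Lie rings $\Lie(\UU_A(\QQ))$ and $\Lie(\U^+_A(\QQ))$ are $\QQ$-Lie algebras, and both maps
$$\Lie(\UU_A(\QQ))\to\Lie(\U^+_A(\QQ))\to\n^+_{A,\QQ}$$
arising from $\UU_A(\QQ)\to\U^+_A(\QQ)\to\U^{ma+}_A(\QQ)$ are isomorphisms of $\QQ$-Lie algebras.
\end{thmintro}

As in \cite{CM26}, this determines the pro-nilpotent completions of the two groups.

\begin{corintro}[Caprace--Marquis]\label{corintro:completions}
Let $A$ be a $2$-spherical GCM, and let $G$ be $\UU_A(\QQ)$ or $\U^+_A(\QQ)$. Then $\varprojlim G/\gamma_n(G)\to\U^{ma+}_A(\QQ)$ is an isomorphism of topological groups. Moreover, the morphism $\UU_A(\QQ)\to\U^+_A(\QQ)$ has kernel $\bigcap_{n\geq 1}\gamma_n(\UU_A(\QQ))$.
\end{corintro}

\subsection{Common denominators}

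The proof in \cite{CM26}, which is the only earlier one known to us, builds an inverse to $\Lie(\UU_A(\QQ))\to\n^+_{A,\QQ}$ from the Serre presentation. For this, $\Lie(\UU_A(\QQ))$ must first be made into a $\QQ$-Lie algebra. One shows that rational parameters can be moved across iterated commutators, constructs dilation endomorphisms of $\UU_A(\QQ)$ from the Chevalley relations, and uses both to check that a scalar multiplication is well defined. A further argument carries that structure over to $\Lie(\U^+_A(\QQ))$ (see Lemmas~4.1 and~5.1 and Propositions~4.2, 5.2, 5.4 and~5.8 of \cite{CM26}).

We replace all these steps by a direct look at the kernel. Let $G$ be either group, and let $y\in\Lie(G)$ be an element of degree $n$ with trivial image in $\n^+_{A,\QQ}$. For a suitable common denominator $d$, it is the value of an \emph{integral} Lie polynomial $P$ at the classes of the $x_i(1/d)$. Since $P$ vanishes in $\n^+_{A,\QQ}$, some multiple $kP$ follows from the Serre relations over $\ZZ$. But $y$ is also the value of $k^nP$ at the classes of the $x_i(1/(kd))$, and these satisfy the Serre relations. Hence $y=0$. This is Proposition~\ref{prop:denominators}. No endomorphism of $G$ is needed, and the $\QQ$-structure on $\Lie(G)$ comes out as a consequence.

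The argument is a Lie ring version of the familiar proof that tensoring with $\QQ$ kills torsion. It shares with \cite{CM26} the map to $\n^+_{A,\QQ}$, which is an instance of Magnus' method of leading terms, and the use of the $\ZZ$-multilinearity of brackets. It also rests on the same two facts about root groups: $G$ is generated by the $U_i$, and the Serre relations hold in $\Lie(G)$. These facts are recalled as preliminaries in \cite[\S2.5 and \S2.7]{CM26}. To keep the note self-contained we prove both in \S\ref{section:rootgroups}, without buildings, structure constants or case distinctions. The generation statement is due to Abramenko and M\"uhlherr \cite{AM97}; see also \cite[Proposition~4.2]{MM25} for its reduction to rank $2$ over rings. The induction we use for it is the classical one from \cite[\S5.4]{Hum90}, and we claim no novelty there.


\section{Preliminaries}\label{section:prelim}

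We fix a $2$-spherical GCM $A=(a_{ij})_{i,j\in I}$. As neither $A$ nor the field $\QQ$ will vary, we drop them from the notation and write $\n^+$, $\UU$, $\U^+$ and $\U^{ma+}$.

\subsection{Lie rings}

Our convention for group commutators is $[g,h]:=g\inv h\inv gh$. For a group $G$, put $\gamma_1(G):=G$, $\gamma_{n+1}(G):=[G,\gamma_n(G)]$ and $\Lie_n(G):=\gamma_n(G)/\gamma_{n+1}(G)$. The graded Lie ring $\Lie(G)=\bigoplus_{n\geq 1}\Lie_n(G)$ is generated by $\Lie_1(G)$, and depends functorially on $G$.

Let $\ff=\bigoplus_{n\geq 1}\ff_n$ be the free Lie ring (over $\ZZ$) on symbols $X_i$ ($i\in I$) of degree $1$. If $P\in\ff$ and $z=(z_i)_{i\in I}$ is a family in a Lie ring, then $P(z)$ denotes the result of substituting $z_i$ for $X_i$. Thus
\begin{equation}\label{eqn:homogeneous}
P(kz)=k^nP(z)\quad\textrm{for all $P\in\ff_n$ and $k\in\ZZ$.}
\end{equation}
In a $\QQ$-Lie algebra, the same holds for all $k\in\QQ$.

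\subsection{The Serre presentation}

Let $\rr$ be the ideal of $\ff$ generated by the {\bf Serre polynomials}
$$S_{ij}:=(\ad X_i)^{1-a_{ij}}X_j\qquad(i\neq j).$$
As in \cite{CM26}, the $\QQ$-Lie algebra $\n^+$ is defined by generators $e=(e_i)_{i\in I}$ and relations $S_{ij}(e)=0$. Equivalently, $\n^+=\QQ\otimes_{\ZZ}(\ff/\rr)$, since both sides have the same universal property. For any abelian group $M$, the kernel of $M\to\QQ\otimes_{\ZZ}M$ is the torsion subgroup. Hence, for $P\in\ff$,
\begin{equation}\label{eqn:torsion}
P(e)=0\quad\Longrightarrow\quad kP\in\rr\ \textrm{ for some integer $k\geq 1$.}
\end{equation}

Giving $e_i$ the weight $\alpha_i$ grades $\n^+$ by the lattice $\bigoplus_{i\in I}\ZZ\alpha_i$. The {\bf height} $\height(\alpha)$ of a weight $\alpha$ is the sum of its coordinates, and $\n^+_n$ denotes the sum of the weight spaces of height $n$. Every element of $\n^+_n$ is a sum of brackets
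\begin{equation}\label{eqn:brackets}
[ce_{i_1},[e_{i_2},[\dots,e_{i_n}]]]\quad\textrm{with $c\in\QQ$ and $i_1,\dots,i_n\in I$.}
\end{equation}
If its weights lie in $\ZZ\alpha_i+\ZZ\alpha_j$, then only the indices $i$ and $j$ are needed.

\subsection{Real roots}

The {\bf Weyl group} $W$ is generated by the reflections $s_i\co\alpha_j\mapsto\alpha_j-a_{ij}\alpha_i$; we write $\ell$ for its length function. The {\bf real roots} are the elements $w\alpha_i$ with $w\in W$ and $i\in I$. Each of them is positive or negative (all its coordinates are $\geq 0$, or all are $\leq 0$), and by \cite[Lemma~3.11]{Kac90},
\begin{equation}\label{eqn:length}
w\alpha_i<0\iff\ell(ws_i)<\ell(w).
\end{equation}
For $i\neq j$, let $\Delta^+_{ij}$ be the set of positive real roots in $\ZZ\alpha_i+\ZZ\alpha_j$. By $2$-sphericity, it is the positive system of a finite root system of rank $2$.

\subsection{The groups $\U^+$ and $\UU$}

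The {\bf minimal Kac--Moody group} $\G$ over $\QQ$ (see \cite{Tit87} or \cite[Definition~7.47]{Mar18}) contains a {\bf root group} $\U_\alpha=x_\alpha(\QQ)\cong(\QQ,+)$ for each real root $\alpha$. We put $x_i:=x_{\alpha_i}$ and $U_i:=\U_{\alpha_i}$. The subgroup $\U^+$ is generated by the $\U_\alpha$ with $\alpha>0$, and its subgroup $U_{ij}$ by the $\U_\alpha$ with $\alpha\in\Delta^+_{ij}$.

We need two standard consequences of the defining relations of $\G$. First, each $w\in W$ has a representative $\widetilde w\in\G$ such that
\begin{equation}\label{eqn:conjugation}
\widetilde w\,\U_\alpha\widetilde w\inv=\U_{w\alpha}\quad\textrm{for every real root $\alpha$.}
\end{equation}
Second, once $\Delta^+_{ij}$ is ordered by increasing height, each $g\in U_{ij}$ can be written as
\begin{equation}\label{eqn:product}
g=\prod_{\alpha\in\Delta^+_{ij}}x_\alpha(c_\alpha)\quad\textrm{with $c_\alpha\in\QQ$.}
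\end{equation}

The {\bf KMS group} $\UU$ is the colimit of the groups $U_i$ and $U_{ij}$ along the inclusions $U_i\to U_{ij}\leftarrow U_j$. The inclusions of these groups in $\U^+$ define the canonical morphism $\varphi\co\UU\to\U^+$. We keep the notation $x_i(a)$ for the corresponding elements of $\UU$.

\subsection{Leading terms}\label{subsection:leading}

Complete the enveloping algebra of $\n^+$ with respect to the grading in which the $e_i$ have degree $1$. Let $\BBB$ be a basis of $\n^+$ made of weight vectors, ordered by increasing height. The products $\prod_{b\in\BBB}\exp(\lambda_bb)$ with $\lambda_b\in\QQ$ form a group, which is $\U^{ma+}$. Those involving only vectors of height at least $n$ form a normal subgroup $\U^{ma}_n$, and $\U^{ma+}=\varprojlim\U^{ma+}/\U^{ma}_n$ as a topological group. The canonical morphism $\U^+\to\U^{ma+}$ sends $x_\alpha(a)$ to $\exp(ae_\alpha)$, where $e_\alpha$ is a nonzero vector of weight $\alpha$ and $e_{\alpha_i}=e_i$. It is injective, a fact we use only for the last assertion of Corollary~\ref{corintro:completions}. For this standard material, see \cite[Chapter~8]{Mar18} or the summary in \cite[\S2.4]{CM26}.

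Expanding the exponentials, we see that each $g\in\U^{ma}_n$ has the form
$$g=1+\theta_n(g)+(\textrm{terms of degree $>n$}),\quad\textrm{with $\theta_n(g)\in\n^+_n$.}$$
The {\bf leading term} map $\theta_n\co\U^{ma}_n\to\n^+_n$ is a surjective group morphism with kernel $\U^{ma}_{n+1}$. If $g\in\U^{ma}_m$ and $h\in\U^{ma}_n$, the identity $[g,h]=1+g\inv h\inv(gh-hg)$ gives
\begin{equation}\label{eqn:leading}
[g,h]\in\U^{ma}_{m+n}\quad\textrm{and}\quad\theta_{m+n}([g,h])=[\theta_m(g),\theta_n(h)].
\end{equation}
Let $G$ be one of the groups $U_{ij}$, $\UU$, $\U^+$. By (\ref{eqn:leading}), the morphism $G\to\U^{ma+}$ sends $\gamma_n(G)$ into $\U^{ma}_n$, and taking leading terms defines a morphism of graded Lie rings
$$\theta_G\co\Lie(G)\to\n^+,\qquad x_i(a)\gamma_2(G)\mapsto ae_i.$$
The two maps in Theorem~\ref{thmintro:main} are $\Lie(\varphi)$ and $\theta_{\U^+}$, and their composite is $\theta_{\UU}$.


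\section{Clearing denominators}

\begin{prop}\label{prop:denominators}
Let $L=\bigoplus_{n\geq 1}L_n$ be a graded Lie ring, and let $\xi_i\co\QQ\to L_1$ ($i\in I$) be additive maps. Write $\xi(a):=(\xi_i(a))_{i\in I}$, and assume that:
\begin{enumerate}
\item the elements $\xi_i(a)$, for $i\in I$ and $a\in\QQ$, generate $L$ as a Lie ring;
\item $S_{ij}(\xi(a))=0$ for all $i\neq j$ and $a\in\QQ$.
\end{enumerate}
If $\theta\co L\to\n^+$ is a morphism of graded Lie rings with $\theta(\xi_i(a))=ae_i$ for all $i$ and $a$, then $\theta$ is bijective.
\end{prop}
\begin{proof}
The image of $\theta$ contains the brackets (\ref{eqn:brackets}), so $\theta$ is surjective.

Let $y\in L_n$ satisfy $\theta(y)=0$. By (1), we can express $y$ in terms of finitely many elements $\xi_i(a)$. If $d$ is a common denominator of their parameters, each of them is an integer multiple of the corresponding $\xi_i(1/d)$. Hence $y=P(\xi(1/d))$ for some $P\in\ff_n$. Now $0=\theta(y)=d^{-n}P(e)$, so (\ref{eqn:torsion}) provides an integer $k\geq 1$ with $kP\in\rr$. By (2), every element of $\rr$ vanishes at $\xi(1/(kd))$. Therefore, by (\ref{eqn:homogeneous}),
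\[
y=P\big(k\,\xi(\tfrac{1}{kd})\big)=k^{n-1}\cdot(kP)\big(\xi(\tfrac{1}{kd})\big)=0.\qedhere
\]
\end{proof}

\begin{example}
In type $A_3$, let $P=[[X_2,X_1],[X_2,X_3]]$. Applying $(\ad X_2)^2$ to the relator $[X_1,X_3]$ shows that $2P\in\rr$. We do not know in advance that $L$ has no $2$-torsion, but we need not: $P(\xi(1))=8\cdot(2P)(\xi(1/2))=0$.
\end{example}

\begin{remark}
Only the homogeneity of the $S_{ij}$ was used. The proposition therefore holds for any $\QQ$-Lie algebra presented by homogeneous elements of $\ff$, with these relators in place of the Serre polynomials.
\end{remark}


\section{Simple root groups and Serre relations}\label{section:rootgroups}

\subsection{The subgroups $U_{ij}$}

\begin{lemma}\label{lemma:rank2}
Let $i\neq j$. Then $U_{ij}$ is generated by $U_i$ and $U_j$, and the morphism $\theta_{U_{ij}}\co\Lie(U_{ij})\to\n^+$ is injective.
\end{lemma}
\begin{proof}
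Set $H:=\langle U_i,U_j\rangle$. Let $F_n$ be the preimage of $\U^{ma}_n$ in $U_{ij}$, so that $\gamma_n(H)\subseteq F_n$. We regard $\theta_n$ as a morphism defined on $F_n$, with kernel $F_{n+1}$.

Write a nontrivial element $g\in U_{ij}$ as in (\ref{eqn:product}), and let $m$ be the least height of a root $\alpha$ with $c_\alpha\neq 0$. Then $g\in F_m$, and
$$\theta_m(g)=\sum_{\alpha\in\Delta^+_{ij},\ \height(\alpha)=m}c_\alpha e_\alpha\neq 0,$$
so that $g\notin F_{m+1}$. Since $\Delta^+_{ij}$ is finite, it follows that $F_n=\{1\}$ for large $n$.

Moreover, $\theta_m(g)$ is a sum of brackets (\ref{eqn:brackets}) with indices in $\{i,j\}$. Let $h\in\gamma_m(H)$ be the product of the corresponding commutators $[x_{i_1}(c),[x_{i_2}(1),[\dots,x_{i_m}(1)]]]$. Then $\theta_m(h)=\theta_m(g)$ by (\ref{eqn:leading}), that is, $g\in hF_{m+1}$. This proves that $F_n=\gamma_n(H)F_{n+1}$ for all $n\geq 1$, and descending induction gives $F_n=\gamma_n(H)$.

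For $n=1$, we obtain $U_{ij}=H$. The kernel of $\theta_n$ on $\gamma_n(U_{ij})$ is then $F_{n+1}=\gamma_{n+1}(U_{ij})$, which is the second assertion.
\end{proof}

\subsection{Generation by simple root groups}

\begin{lemma}[see \cite{AM97}]\label{lemma:generation}
Each of the groups $\UU$ and $\U^+$ is generated by the $U_i$, $i\in I$.
\end{lemma}
\begin{proof}
For $\UU$, this follows from its definition and Lemma~\ref{lemma:rank2}. Let $H$ be the subgroup of $\U^+$ generated by the $U_i$. We show by induction on $\ell(v)$ that $\U_{v\alpha_i}\subseteq H$ for all $v\in W$ and $i\in I$ with $v\alpha_i>0$. This is clear if $v=1$.

Otherwise, choose $j$ with $\ell(vs_j)<\ell(v)$; by (\ref{eqn:length}), $j\neq i$. Let $w$ be a shortest element of the coset $v\langle s_i,s_j\rangle$. Then $\ell(w)<\ell(v)$, and $w\alpha_i$ and $w\alpha_j$ are positive by (\ref{eqn:length}). By induction, $H$ contains $\U_{w\alpha_i}$ and $\U_{w\alpha_j}$. These two groups generate $\widetilde wU_{ij}\widetilde w\inv$, by (\ref{eqn:conjugation}) and Lemma~\ref{lemma:rank2}. Finally, the real root $\beta:=w\inv v\alpha_i$ lies in $\ZZ\alpha_i+\ZZ\alpha_j$, and it is positive because $w\alpha_i$, $w\alpha_j$ and $w\beta$ are. Hence $\U_{v\alpha_i}=\widetilde w\,\U_\beta\widetilde w\inv\subseteq\widetilde wU_{ij}\widetilde w\inv\subseteq H$.
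\end{proof}

\subsection{Lie rings and pro-nilpotent completions}

We can now prove the statements of the introduction.

\medskip
\noindent
{\bf Proof of Theorem~\ref{thmintro:main}}:
Let $G$ be $\UU$ or $\U^+$. We apply Proposition~\ref{prop:denominators} to $L=\Lie(G)$, with $\xi_i(a):=x_i(a)\gamma_2(G)$ and $\theta=\theta_G$. Condition (1) holds by Lemma~\ref{lemma:generation}. For (2), note that $S_{ij}(\xi(a))$ is the image of the same expression formed in $\Lie(U_{ij})$. There it is zero by Lemma~\ref{lemma:rank2}, because $\theta_{U_{ij}}$ maps it to $a^{2-a_{ij}}S_{ij}(e)=0$.

Thus $\theta_{\UU}$ and $\theta_{\U^+}$ are isomorphisms of Lie rings, and so is $\Lie(\varphi)=\theta_{\U^+}\inv\circ\theta_{\UU}$. In particular, both Lie rings are $\QQ$-Lie algebras. No choice is involved here: an abelian group has at most one $\QQ$-vector space structure, and additive maps between $\QQ$-vector spaces are linear. So our maps are isomorphisms of $\QQ$-Lie algebras. \hspace{\fill}\qed

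\begin{remark}
Applying $\theta_G$ to both sides shows that
$$\lambda\cdot[\xi_{i_1}(a_1),[\dots,\xi_{i_n}(a_n)]]=[\xi_{i_1}(\lambda a_1),[\dots,\xi_{i_n}(a_n)]]\quad\textrm{for all $\lambda\in\QQ$.}$$
We thus recover the formula by which the scalar multiplication is defined in \cite{CM26}.
\end{remark}

\noindent
{\bf Proof of Corollary~\ref{corintro:completions}}:
By Theorem~\ref{thmintro:main}, each map $\gamma_n(G)/\gamma_{n+1}(G)\to\U^{ma}_n/\U^{ma}_{n+1}\cong\n^+_n$ is bijective. By induction on $n$, so is each map $G/\gamma_n(G)\to\U^{ma+}/\U^{ma}_n$. Passing to the inverse limit gives the first assertion. It follows that $\UU\to\U^{ma+}$ has kernel $\bigcap_{n\geq 1}\gamma_n(\UU)$. This is also the kernel of $\varphi$, since $\U^+\to\U^{ma+}$ is injective. \hspace{\fill}\qed

\end{document}
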